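\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\scE}{\mathcal E}
\newcommand{\scF}{\mathcal F}
\newcommand{\scG}{\mathcal G}
\newcommand{\veps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Bounding $Z$ in locally Lipschitz martingale-driven BSDE\\
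{\Large a correction and a short proof by path shifts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nam (arXiv:1606.03836) states that the backward stochastic differential equation
\[
Y_t=\xi(M_{[0,T]})+\int_t^T f(s,M_{[0,s]},Y_s,Z_sm_s)\,dA_s-\int_t^T Z_s\,dM_s
\]
has a unique solution with bounded $Z$ if the data are Lipschitz in the path, the driver is locally Lipschitz, and either the equation is scalar or $A_T$ is small. Here $M$ is a continuous martingale with the representation property, $A=\tr[M,M]$ is bounded, and $d[M,M]=mm^*dA$. We show that this is false in the stated generality, even for $\xi=0$ and $f=1$, and that any repair by a coordinate-free condition on $M$ forces $[M,M]$ to be deterministic. For deterministic $A$ and $m$ we prove both the scalar and the multidimensional statement, for all the original data and under the original smallness condition. The proof applies one energy estimate to a Cameron--Martin shift of the solution. It neither approximates the data nor differentiates the equation.
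\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an $n$-dimensional continuous martingale $M$, put $A:=\tr[M,M]$, and factor its bracket as $d[M,M]=mm^*dA$. This article concerns the $\bbR^d$-valued backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi(M_{[0,T]})+\int_t^T f(s,M_{[0,s]},Y_s,Z_sm_s)\,dA_s-\int_t^T Z_s\,dM_s ,
\end{equation}
in which $\xi$ and $f$ are Lipschitz functionals of the path of $M$, while $f$ may grow at any rate in its last variable. The whole problem is to bound $Z$ when $f$ is globally Lipschitz. A good enough bound shows that a truncation of $f$ is never active.

For Brownian motion, the Lipschitz theory goes back to Pardoux and Peng (1990, \cite{PP}), and bounds on $Z$ have been obtained in several ways. Cheridito and Stadje (2012, \cite{CS}) treated convex drivers through discretized equations, and Richou (2012, \cite{Ri}) treated Markovian data. Briand and Elie (2013, \cite{BE}) and Cheridito and Nam (2014, \cite{CN}) used the Malliavin derivative of the equation and the identity $Z_t=D_tY_t$. Kupper et al.\ (2015, \cite{KLT}) extended this to systems on a short horizon. Briand and Richou (2018, \cite{BR}) handled path-dependent data by passing to smooth functions of finitely many values of the path and differentiating the resulting equations. See Geiss et al.\ (2025, \cite{GLRS}) for recent results that include jumps.

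For a continuous martingale, the Lipschitz theory is due to El Karoui and Huang (1997, \cite{EH}). Nam (2016, \cite{Nam}) considered locally Lipschitz drivers when $M$ has the representation property and $A_T\le K$. The main result there consists of an a priori estimate (Theorem 5.1) and two consequences:\footnote{All references to \cite{Nam} are to the arXiv text. We make no claim about other versions.}
\begin{itemize}
\item if $K$ is small, \eqref{bsde} has a unique solution with bounded $Z$ (Theorem 5.4);
\item if $d=1$, $m$ is invertible and $f$ is Lipschitz in $y$, the same holds for every $K$ (Theorem 5.8).
\end{itemize}

These statements cannot be proved as they stand, because they are false. For $\xi=0$ and $f=1$ they assert that $Z=0$, and then \eqref{bsde} says that $A_T$ is constant. Example \ref{ex:clock} satisfies every hypothesis of \cite{Nam}, with $K$ as small as we like, and its $Z$ is unbounded. We therefore add one hypothesis: \emph{$A$ and $m$ are deterministic}. Proposition \ref{prop:nec} shows that a deterministic bracket is necessary when $n=1$. For general $n$, it is necessary if the class of admissible martingales is to be stable under linear changes of coordinates.

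Under this hypothesis we prove all three statements, with no further condition on $\xi$, $f$ or $K$. The clock $A$ may be singular and $m$ may be degenerate. For $d=1$ our bound is smaller than that of \cite{Nam} by a factor $\sqrt n$. For $d>1$ we obtain the same constant. It bounds the operator norm of $Z$ and the Euclidean norm of $Zm$, but in general not the Euclidean norm of $Z$ (Remark \ref{rem:norm}). Since $M$ is now Gaussian, the statements are close to the Brownian results above. Our contribution on the positive side is the proof.

The argument has two steps. First, we add a drift to $M$ during an interval $(a,b]$. After time $b$ the increments of $M$ are unchanged, so the shifted solution solves a BSDE with the same noise and nearby data. An energy estimate then bounds the change in $Y_b$. Second, the Cameron--Martin formula turns this into a bound on the conditional covariance of $Y_b$ and $M_b-M_a$, and that covariance identifies $Z$ as the interval shrinks. We work with the given data and the given solution throughout. This removes the discretization and mollification of the data, the differentiability theorem for solutions, the delta-hedging formula and the comparison theorem, all of which are used in \cite{Nam} and \cite{CN}.

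The ingredients have precedents. The truncation is the one in \cite{CN,Nam}. Mastrolia et al.\ (2017, \cite{MPR}) applied Cameron--Martin shifts to BSDEs in order to prove Malliavin differentiability; we need only a bound on the differences, not convergence of difference quotients. Ma and Zhang (2002, \cite{MZ}) expressed $Z$ by Gaussian integration by parts. Recovering $Z$ from conditional covariances is familiar from the numerical schemes of Zhang (2004, \cite{Zh}) and Bouchard and Touzi (2004, \cite{BT}).

Section \ref{sec:pre} fixes notation and hypotheses. Section \ref{sec:basic} contains the energy estimate and Section \ref{sec:shift} the two steps just described. The main theorems follow in Section \ref{sec:loc}, together with an explicit system that explodes on a long horizon. Section \ref{sec:nec} explains why the added hypothesis is needed.

\section{Preliminaries}\label{sec:pre}

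{\noindent\bf Matrices and paths}

\smallskip
For a matrix $X$, we write $X^*$ for the transpose, $|X|:=(\tr XX^*)^{1/2}$ for the Euclidean norm and $\op{X}$ for the operator norm. The two norms agree on rows and on columns, and $|XX'|\le\op{X}|X'|$. The space $D$ of c\`adl\`ag paths $\gamma:[0,T]\to\bbR^n$ carries the supremum norm, and $\gamma_{[0,t]}:=\gamma_{\cdot\wedge t}$.

\bigskip
{\noindent\bf The driving martingale}

\smallskip
On a space $(\Omega,\scF,\bbF,\bbP)$ satisfying the usual conditions, $M$ is a continuous martingale with $M_0=0$ and $A_T\le K$, and $m$ is a predictable $\bbR^{n\times n}$-valued process with $d[M,M]=mm^*dA$. As in \cite{Nam}, the augmented natural filtration $\bbF^M$ is right continuous. We write $\bbE_t$ for $\bbE[\,\cdot\,|\scF_t]$. For processes, ``a.e.'' refers to the finite measure $\mu:=dA\otimes d\bbP$. Taking traces gives $|m|=1$ a.e. The conditions on $M$ are:
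\begin{itemize}
\item[(M)] Every square integrable $\bbF^M$-martingale is a constant plus a stochastic integral against $M$.
\item[(Det)] $A$ and $m$ are deterministic.
\end{itemize}

\medskip
{\noindent\bf Data}

\smallskip
We are given $\xi:D\to\bbR^d$ and $f:[0,T]\times D\times\bbR^d\times\bbR^{d\times n}\to\bbR^d$. The driver is measurable for the product of the canonical predictable $\sigma$-algebra and the Borel $\sigma$-algebra in $(y,z)$. Below, $D_\xi,D_f,C_y,C_z\ge0$ are constants, $\rho:\bbR_+\to\bbR_+$ is nondecreasing, and the inequalities hold for all values of the arguments.
\begin{itemize}
\item[(P)] $\int_0^T|f(s,0,0,0)|^2dA_s<\infty$, and
\[
|\xi(\gamma)-\xi(\gamma')|\le D_\xi\|\gamma-\gamma'\|_\infty,\qquad
|f(s,\gamma,y,z)-f(s,\gamma',y,z)|\le D_f\|\gamma-\gamma'\|_\infty .
\]
\item[(Lip)] $|f(s,\gamma,y,z)-f(s,\gamma,y',z')|\le C_y|y-y'|+C_z|z-z'|$.
\item[(Loc)] $|f(s,\gamma,y,z)-f(s,\gamma,y',z')|\le\rho(|z|\vee|z'|)\,(|y-y'|+|z-z'|)$.
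\item[(Loc$'$)] $|f(s,\gamma,y,z)-f(s,\gamma,y',z')|\le C_y|y-y'|+\rho(|z|\vee|z'|)\,|z-z'|$.
\end{itemize}
Condition (P) is condition (Diff$'$) of \cite{Nam} without its requirement on discretizations of $M$. Apart from (Det), the other conditions are those of \cite{Nam}.

\bigskip
{\noindent\bf Solutions}

\smallskip
Let $\bbH^2$ consist of the predictable processes in $L^2(\mu)$, let $\bbH^2_m$ consist of the predictable $Z$ with $Zm\in\bbH^2$, and let $\bbS^2$ consist of the continuous adapted $Y$ with $\bbE\sup_t|Y_t|^2<\infty$. A \emph{solution} is a pair $(Y,Z)\in\bbH^2\times\bbH^2_m$, with $Y$ continuous, that satisfies \eqref{bsde}. The equation sees $Z$ only through $Zm$, so we identify $Z$ and $Z'$ when $Zm=Z'm$ a.e. A bound on $Z$ means a bound on some representative.

\section{Estimates for BSDE with Lipschitz Driver}\label{sec:basic}

Put $\lambda:=2C_y+C_z^2+1$ and
\begin{equation}\label{constants}
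L_0:=\sqrt{D_\xi^2+D_f^2K}\;e^{\lambda K/2},\qquad
\Lambda(x):=D_\xi e^{C_yx}+D_f\int_0^xe^{C_yu}du .
\end{equation}
Part (i) of the next lemma is the standard energy estimate (compare \cite[Proposition 3.3]{Nam}). Part (ii), whose constant does not involve $C_z$, follows from it by stopping.

\begin{lemma}\label{lem:energy}
Let $b\in[0,T]$ and $r\ge0$. Suppose that $(U,V)\in\bbS^2\times\bbH^2_m$ satisfies $dU=-g\,dA+V\,dM$ on $[b,T]$, where
\[
|U_T|\le D_\xi r\qquad\text{and}\qquad U^*g\le|U|\,\big(D_fr+C_y|U|+C_z|Vm|\big)\quad\text{a.e.}
\]
Then {\rm(i)} $|U_b|\le L_0r$, and {\rm(ii)} if $d=1$, $|U_b|\le\Lambda(K)r$.
\end{lemma}

\begin{proof}
(i) We have $2U^*g\le D_f^2r^2+\lambda|U|^2+|Vm|^2$. Apply It\^o's formula to $e^{\lambda A}|U|^2$. The stochastic integral is a martingale by the Burkholder--Davis--Gundy inequality, since $\sup|U|\,(\int|Vm|^2dA)^{1/2}$ is integrable. Hence
\[
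|U_b|^2\le\bbE_b\Big[e^{\lambda A_T}|U_T|^2+\int_b^Te^{\lambda A}\big(2U^*g-\lambda|U|^2-|Vm|^2\big)dA\Big]\le L_0^2r^2 .
\]

(ii) Let $\ell_t:=r\Lambda(K-A_t)\ge D_\xi r$. Since $\Lambda'=C_y\Lambda+D_f$, we have $d\ell=-(C_y\ell+D_fr)\,dA$. Define
\[
\tau:=\inf\{t\ge b:U_t\le\ell_t\}\le T,\qquad \tilde U_t:=\ind{\{U_b>\ell_b\}}(U-\ell)_{t\wedge\tau}.
\]
Then $\tilde U\ge0$, $\tilde U_T=0$ and $d\tilde U=-\tilde g\,dA+\tilde V\,dM$, with $\tilde V=\ind{(b,\tau]}V$ and $\tilde g=\ind{(b,\tau]}(g-C_y\ell-D_fr)$. On $(b,\tau)$ we have $U>\ell\ge0$, so the hypothesis gives $\tilde g\le C_y\tilde U+C_z|\tilde Vm|$. By (i) with $r=0$ we get $\tilde U_b=0$, that is, $U_b\le\ell_b\le\Lambda(K)r$. The same applies to $-U$.
\end{proof}

The following is classical \cite{PP,EH}. We recall the argument to keep the article self-contained.

\begin{proposition}\label{prop:lip}
Under {\rm(Lip)}, equation \eqref{bsde} has at most one solution on any interval $[b,T]$. If {\rm(M)}, {\rm(Det)} and {\rm(P)} also hold, it has an $\bbF^M$-predictable solution on $[0,T]$, with $Y\in\bbS^2$ and $f(\cdot,M_{[0,\cdot]},Y,Zm)\in\bbH^2$.
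\end{proposition}

\begin{proof}
The difference $(U,V)$ of two solutions has its drift in $\bbH^2$, so $U\in\bbS^2$ by Doob's inequality. Lemma \ref{lem:energy} with $r=0$ gives $U=0$, and then $\int|Vm|^2dA=\tr[U,U]=0$.

For existence, work in $\bbF^M$. Given $(y,z)\in\bbH^2\times\bbH^2_m$, the process $F:=f(\cdot,M_{[0,\cdot]},y,zm)$ lies in $\bbH^2$, and $\xi(M_{[0,T]})\in L^2$. Applying (M) to $\bbE_t[\xi(M_{[0,T]})+\int_0^TF\,dA]$ yields $(Y,Z)\in\bbS^2\times\bbH^2_m$ with $dY=-F\,dA+Z\,dM$ and $Y_T=\xi(M_{[0,T]})$. Let $\kappa:=2(C_y^2+C_z^2)+1$ and $\|(y,z)\|^2:=\bbE\int_0^Te^{(\kappa+1)A}(|y|^2+|zm|^2)\,dA$. For the differences arising from two inputs, It\^o's formula and $2\,\delta Y^*\delta F\le\kappa|\delta Y|^2+|\delta F|^2/\kappa$ give
\[
\|(\delta Y,\delta Z)\|^2\le\frac1\kappa\,\bbE\int_0^Te^{(\kappa+1)A}|\delta F|^2dA\le\half\|(\delta y,\delta z)\|^2 .
\]
The fixed point of this contraction is the required solution.
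\end{proof}

In \cite{Nam} the equation may also contain a square integrable martingale $N$ orthogonal to $M$. This only adds a term of favorable sign in the proof of Lemma \ref{lem:energy}(i). Uniqueness therefore persists, and $N=0$ whenever \eqref{bsde} has a solution.

\section{Path Shifts of BSDE with Lipschitz Driver}\label{sec:shift}

In this section we assume (Det) and work on the canonical space. Thus $\Omega$ is the set of continuous paths starting at $0$, $M$ is the coordinate process, and $\bbF=\bbF^M$. Write $c:=mm^*$. For $0\le a<b\le T$ and $k\in\bbR^n$, let $\Delta M:=M_b-M_a$, $\Delta A:=A_b-A_a$, and
\[
h_t:=\int_0^t\ind{(a,b]}\,ck\,dA,\qquad\theta(\omega):=\omega+h,\qquad r:=\int_a^b|ck|\,dA\ \ge\ \|h\|_\infty .
\]
Let $\scE(k):=\exp(k^*\Delta M-\half\int_a^bk^*ck\,dA)$. By Girsanov's theorem, $M-h$ is a continuous local martingale under $\scE(k)\cdot\bbP$, with bracket $[M,M]$. By L\'evy's theorem, a deterministic bracket determines the law. So $\scE(k)\cdot\bbP$ is the image of $\bbP$ under $\theta$. Since $\theta$ does not move the path before time $a$, we obtain the Cameron--Martin formula
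\begin{equation}\label{CM}
\bbE_a[X\circ\theta]=\bbE_a[X\,\scE(k)]\qquad\text{for $X\ge0$ or $X\in L^2$.}
\end{equation}
In particular, composition with $\theta$ respects null sets, predictability and convergence in probability.

\begin{proposition}\label{prop:shift}
Assume {\rm(M)}, {\rm(Det)}, {\rm(P)} and {\rm(Lip)}, and let $(Y,Z)$ solve \eqref{bsde}. Then
\begin{equation}\label{shiftbound}
|Y_b\circ\theta-Y_b|\le L\int_a^b|ck|\,dA\quad\text{a.s.,}\qquad\text{for all $a<b$ and $k\in\bbR^n$,}
\end{equation}
with $L=L_0$. If $d=1$, this also holds with $L=\Lambda(K)$.
\end{proposition}

\begin{proof}
We first note that
\[
\Big(\int_t^TZ\,dM\Big)\circ\theta=\int_t^T(Z\circ\theta)\,dM\qquad\text{for }t\ge b .
\]
For elementary $Z$ this holds because $h$ is constant on $[b,T]$. In general, take elementary $Z^j\to Z$ in $\bbH^2_m$. By (Det),
$\int|(Z^j\circ\theta-Z\circ\theta)m|^2dA=(\int|(Z^j-Z)m|^2dA)\circ\theta$, which tends to $0$ in probability. Hence both sides pass to the limit.

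Now compose \eqref{bsde} with $\theta$, which leaves $A$ and $m$ unchanged, and subtract \eqref{bsde}. The pair $U:=Y\circ\theta-Y$, $V:=Z\circ\theta-Z$ satisfies $dU=-g\,dA+V\,dM$ on $[b,T]$, where
\begin{align*}
U_T&=\xi\big((M+h)_{[0,T]}\big)-\xi\big(M_{[0,T]}\big),\\
g_s&=f\big(s,(M+h)_{[0,s]},Y_s+U_s,(Z_s+V_s)m_s\big)-f\big(s,M_{[0,s]},Y_s,Z_sm_s\big).
\end{align*}
Thus $|U_T|\le D_\xi r$ and $|g|\le D_fr+C_y|U|+C_z|Vm|$.

Only integrability remains to be checked. Let $B_j:=\{|\Delta M|\le j\}\in\scF_b$. For $X\ge0$, formula \eqref{CM} gives
\[
\bbE[\ind{B_j}\,(X\circ\theta)]=\bbE[\ind{\{|\Delta M-h_b|\le j\}}X\,\scE(k)]\le C_j\,\bbE X
\]
for a finite constant $C_j$. So $\ind{B_j}(U,V)\in\bbS^2\times\bbH^2_m$ on $[b,T]$. Apply Lemma \ref{lem:energy} to this pair and let $j\to\infty$.
\end{proof}

The second step does not use the backward structure.

\begin{proposition}\label{prop:Z}
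Assume {\rm(Det)}. Let $dY=-F\,dA+Z\,dM$ with $Y\in\bbS^2$, $F\in\bbH^2$ and $Z\in\bbH^2_m$. If \eqref{shiftbound} holds for a constant $L$, then $\op{Z}\le L$.
\end{proposition}

\begin{proof}
By \eqref{CM} and \eqref{shiftbound}, applied to $\veps k$ with $\veps>0$,
\[
\Big|\bbE_a\Big[Y_b\,\frac{\scE(\veps k)-1}{\veps}\Big]\Big|\le L\int_a^b|ck|\,dA .
\]
As $\veps\to0$, the fraction tends in $L^2$ to the Gaussian variable $k^*\Delta M$. So the same bound holds for
\[
\bbE_a[Y_b\,(k^*\Delta M)]=\bbE_a\int_a^bZck\,dA-\bbE_a\Big[(k^*\Delta M)\int_a^bF\,dA\Big],
\]
where the equality is It\^o's isometry. Since $\bbE_a|k^*\Delta M|^2\le|k|^2\Delta A$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{averaged}
\Big|\bbE_a\int_a^bZck\,dA\Big|\le L\int_a^b|ck|\,dA+|k|\,\Delta A\,\Big(\bbE_a\int_a^b|F|^2dA\Big)^{1/2}.
\end{equation}

Divide $(0,T]$ into $2^j$ equal intervals $(a,b]$, and let $\scG_j$ be generated by the corresponding sets $(a,b]\times B$ with $B\in\scF_a$. These $\sigma$-algebras increase and generate the predictable $\sigma$-algebra on $(0,T]\times\Omega$. For predictable $\varphi\in L^1(\mu)$, the conditional expectation $\langle\varphi\rangle_j$ given $\scG_j$ under $\mu$ equals $(\Delta A)^{-1}\bbE_a\int_a^b\varphi\,dA$ on each interval with $\Delta A>0$. By martingale convergence, $\langle\varphi\rangle_j\to\varphi$ a.e. Dividing \eqref{averaged} by $\Delta A$, we get
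\[
|\langle Zck\rangle_j|\le L\,\langle|ck|\rangle_j+|k|\,\big(\delta_j\,\langle|F|^2\rangle_j\big)^{1/2}\quad\text{a.e.,}
\]
where $\delta_j$ is the largest $\Delta A$ at level $j$. As $A$ is continuous, $\delta_j\to0$. Therefore, outside a single predictable null set, $|Zck|\le L|ck|$ for all rational $k$, and hence for all $k$.

Let $\Pi$ be the orthogonal projection onto the range of $c$, which is also the range of $m$. Then $Z\Pi m=Zm$ and $\op{Z\Pi}\le L$ a.e. The required representative is $Z\Pi$, set to $0$ on the null set.
\end{proof}

\section{Well-posedness for Locally Lipschitz Driver}\label{sec:loc}

We return to the general probability space of Section \ref{sec:pre}.

\subsection{The bound on $Z$}

\begin{theorem}\label{thm:apriori}
Assume {\rm(M)}, {\rm(Det)}, {\rm(P)} and {\rm(Lip)}. Then \eqref{bsde} has a unique solution, and
\[
|Zm|\le\op{Z}\le\sqrt{D_\xi^2+D_f^2K}\;e^{\half K(2C_y+C_z^2+1)}\quad\text{a.e.}
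\]
If $d=1$, then also $|Z|\le\Lambda(K)$.
\end{theorem}

\begin{proof}
Conditions (M) and (Det) pass to the canonical space equipped with the law of $M$. There the claim follows from Propositions \ref{prop:lip}, \ref{prop:shift} and \ref{prop:Z}, together with $|m|=1$. Evaluating the canonical solution along $M$ gives a solution on the original space, since stochastic integrals on both spaces are $L^2$-limits of the same elementary integrals. It is unique by Proposition \ref{prop:lip}.
\end{proof}

\subsection{Systems with small $K$}

For $R\ge0$, let $\pi_R$ be the projection of $\bbR^{d\times n}$ onto the ball $\{|z|\le R\}$, and put
$f_R(s,\gamma,y,z):=f(s,\gamma,y,\pi_Rz)$. The map $\pi_R$ is $1$-Lipschitz, and $(\xi,f_R)$ inherits (P) with the same constants.

\begin{theorem}\label{thm:multi}
Assume {\rm(M)}, {\rm(Det)}, {\rm(P)} and {\rm(Loc)}. Suppose that some $R\ge0$ satisfies
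\[
\sqrt{D_\xi^2+D_f^2K}\;e^{\half K(\rho(R)+1)^2}\le R .
\]
Then \eqref{bsde} has exactly one solution with bounded $Z$, and $|Zm|\le\op{Z}\le R$ a.e.
\end{theorem}

\begin{proof}
The driver $f_R$ satisfies (Lip) with $C_y=C_z=\rho(R)$, so that $2C_y+C_z^2+1=(\rho(R)+1)^2$. By Theorem \ref{thm:apriori}, the solution for $(\xi,f_R)$ has $|Zm|\le\op{Z}\le R$. It therefore solves \eqref{bsde}. Two solutions of \eqref{bsde} with bounded $Z$ both solve the equation with the Lipschitz driver $f_Q$ for large $Q$. They coincide by Proposition \ref{prop:lip}.
\end{proof}

\begin{remark}\label{rem:norm}
If $d=1$ or $n=1$, the conclusion reads $|Z|\le R$, as stated in \cite{Nam}. Otherwise that form can fail even for Brownian motion. Take $d=n=2$, $K=2T$, $\xi(\gamma)=\gamma_T$ and $f=0$. Then $R=e^T$ is admissible and $Z$ is the identity matrix, so $|Z|=\sqrt2>R$ for small $T$.
\end{remark}

\subsection{Explosion of a system with large $K$}

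Some smallness condition is needed when $d>1$. The example given for this in \cite{Nam} rests on a blow-up theorem for the harmonic map heat flow. The following one is explicit. Its rotating form is borrowed from Heinz's classical example for quadratic elliptic systems.

Let $M=W$ be a real Brownian motion and $m=1$. Identify $\bbR^2$ with $\bbC$ and take
\[
\xi(\gamma)=e^{i\gamma_T},\qquad f(z)=-iz\big(|z|+\tfrac12\big).
\]
Then (P) holds, and (Loc) holds with $\rho(x)=2x+\half$. For $t>T-1$ put $q(t):=(1-T+t)^{-1}$, $Y_t:=q(t)e^{iW_t}$ and $Z_t:=iY_t$. Since $q'=-q^2$ and $q(T)=1$,
\[
dY=-\big(q+\tfrac12\big)Y\,dt+Z\,dW=-f(Z)\,dt+Z\,dW,\qquad Y_T=e^{iW_T}.
\]
Let $T\ge1$. By the uniqueness argument above, a solution with bounded $Z$ would equal this pair on $[b,T]$ for every $b>T-1$. But $|Z_t|=q(t)\to\infty$ as $t\downarrow T-1$, so there is no such solution. Unlike in the example of \cite{Nam}, here $Y$ explodes as well.

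\subsection{Scalar equations with arbitrary $K$}

\begin{theorem}\label{thm:scalar}
Let $d=1$ and assume {\rm(M)}, {\rm(Det)}, {\rm(P)} and {\rm(Loc$'$)}. Then \eqref{bsde} has exactly one solution with bounded $Z$, and
\[
|Z|\le\Big(D_\xi+\frac{D_f}{C_y}\Big)e^{C_yK}-\frac{D_f}{C_y},
\]
where the right side is read as $D_\xi+D_fK$ if $C_y=0$.
\end{theorem}

\begin{proof}
The right side is $R:=\Lambda(K)$. The driver $f_R$ satisfies (Lip) with constants $C_y$ and $C_z=\rho(R)$. Since $\Lambda$ does not involve $C_z$, Theorem \ref{thm:apriori} shows that the solution for $(\xi,f_R)$ has $|Zm|\le|Z|\le R$. It therefore solves \eqref{bsde}. Uniqueness follows as in Theorem \ref{thm:multi}.
\end{proof}

\section{Necessity of a Deterministic Bracket}\label{sec:nec}

\subsection{Counterexamples}

Let $T=2t_0$, let $W$ be a Brownian motion with first coordinate $W^1$, and put $J:=\ind{\{W^1_{t_0}>0\}}$. It\^o's formula for $\bbE_tJ$ gives
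\[
J=\half+\int_0^{t_0}p_s\,dW^1_s,\qquad
p_s:=\frac{1}{\sqrt{2\pi(t_0-s)}}\exp\Big(-\frac{(W^1_s)^2}{2(t_0-s)}\Big).
\]
The process $p$ is not essentially bounded for $ds\otimes d\bbP$. Indeed, $p_s\ge(2\pi e(t_0-s))^{-1/2}$ on the event $|W^1_s|\le\sqrt{t_0-s}$, which has positive probability.

In each example below, $d=1$ and $M=\int\sigma\,dW$. The matrix $\sigma$ is invertible, constant up to $t_0$, and a function of $J$ afterwards. Hence $\bbF^M=\bbF^W$, (M) holds and $m$ is invertible. Also $A_T\le5t_0$, which can be made arbitrarily small. The remaining standing assumptions of \cite{Nam} hold too. The step approximations of $M$ converge uniformly in $L^2$ by dominated convergence, and an independent Poisson measure is supplied by passing to a product space. The data satisfy (P) and (Lip), so (Loc), (Loc$'$) and the smallness condition hold with a constant $\rho$. By Proposition \ref{prop:lip}, the solution we exhibit is the only one. Each example therefore contradicts Theorems 5.1, 5.4 and 5.8 of \cite{Nam}.

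\begin{example}[Random clock]\label{ex:clock}
Let $n=1$, $m=1$ and $\sigma_s=1+J\ind{\{s>t_0\}}$, so that $A_T=t_0(2+3J)$. For $\xi=0$ and $f=1$, the solution is
\[
Y_t=\bbE_tA_T-A_t,\qquad Z_t=3t_0\,p_t\,\ind{\{t<t_0\}} .
\]
Thus $Z$ is unbounded, although $D_\xi=D_f=0$. A vanishing driver does not help. For $f=0$ and $\xi(\gamma)=|\gamma_T-\gamma_{t_0}|$ we have $Y_{t_0}=(1+J)\sqrt{2t_0/\pi}$, so $Z=\sqrt{2t_0/\pi}\,p$ on $[0,t_0)$.
\end{example}

\begin{example}[Deterministic clock, random bracket]
Let $n=2$ and $\sigma=m={\rm diag}(\sqrt\alpha,\sqrt{1-\alpha})$, where $\alpha=1/2$ up to $t_0$ and $\alpha=(1+J)/3$ afterwards. Then $A_t=t$. For $f=0$ and $\xi(\gamma)=|\gamma^1_T-\gamma^1_{t_0}|$, the variable $Y_{t_0}=\sqrt{2t_0(1+J)/(3\pi)}$ is a nonconstant affine function of $J$. So $Z^1$ is a nonzero multiple of $p$ on $[0,t_0)$.
\end{example}

\begin{example}[Deterministic bracket, random factor]
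Let $n=1$ and $M=W$, with $m=1$ up to $t_0$ and $m=2J-1$ afterwards. Take $\xi(\gamma)=\gamma_T$ and $f(s,z)=z\ind{\{s>t_0\}}$. After $t_0$ the solution is $Y_t=W_t+(T-t)(2J-1)$, $Z_t=1$. Before $t_0$ we therefore have $Z=1+2t_0p$.
\end{example}

\begin{remark}
The first pair of data in Example \ref{ex:clock} locates the error in \cite{Nam}. The perturbation used there changes the path arguments of $\xi$ and $f$, but not $A$ or $m$. For constant data, the path-derivative of $Y$ given by Proposition 4.3 of that paper is therefore zero, whereas $Z$ is not. The delta-hedging formula (Corollary 4.6 there) misses the dependence of the future bracket on the past.
\end{remark}

\subsection{The largest admissible class}

\begin{proposition}\label{prop:nec}
Assume {\rm(M)}. Call $M$ \emph{admissible} if, for every $t\in[0,T]$, the scalar equation with $\xi=0$ and $f=\ind{[0,t]}(s)$ has a solution with $Z=0$, as the bounds stated in \cite{Nam} require.
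\begin{itemize}
\item[{\rm(i)}] If $M$ is admissible, then $A$ is deterministic.
\item[{\rm(ii)}] If $SM$ is admissible for every invertible $S\in\bbR^{n\times n}$, then $[M,M]$ is deterministic, and $m$ can be chosen so that {\rm(Det)} holds.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The equation at time $0$ reads $Y_0=A_t$, so $A_t$ is $\scF_0$-measurable. By (M), $A_t=\bbE A_t+\int_0^TH\,dM$ for some $H\in\bbH^2_m$. Conditioning on $\scF_0$ gives $A_t=\bbE A_t$.

(ii) The martingale $SM$ satisfies (M) and has a bounded bracket. By (i), $\tr(S^*S[M,M]_t)$ is deterministic for every invertible $S$. The matrices $S^*S$ span the symmetric matrices, so $[M,M]_t$ is deterministic. Take for $m$ the nonnegative square root of $d[M,M]/dA$.
\end{proof}

For $n=1$, Theorems \ref{thm:apriori}, \ref{thm:multi} and \ref{thm:scalar} thus cover exactly those martingales for which the statements of \cite{Nam} are true with the natural choice $m=1$. For $n>1$, they cover the largest class of such martingales that is stable under invertible linear maps. We do not decide whether the bounds of \cite{Nam} can hold for particular multidimensional martingales with deterministic $A$ and random $m$.

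\end{document}
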